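\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}

\title{Gallot-Tanno theorem of arbitrary order and transitivity of the holonomy of cones over closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Introduction.}
Throughout, $(M,g)$ is a closed connected pseudo-Riemannian manifold of dimension $n=p+q\ge2$, with $p$ positive and $q$ negative directions. No kind of completeness is assumed. The \emph{cone} over $M$ is $\hat M=\R_{>0}\times M$ with the metric $\hat g=dr^2+r^2g$, also written $\la\ ,\ \ra$. For $k\ge1$ we study the equation
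\begin{equation}\label{Ek}
\hat\nabla^{k+1}(r^kf)=0
\end{equation}
for a function $f$ on $M$. On the round sphere its solutions are the homogeneous polynomials of degree $k$. These are the equations of Gallot \cite[Section 4]{G}, which we always understand in the cone form \eqref{Ek}. For $k=1$ one gets Obata's equation, and for $k=2$ the Gallot-Tanno equation (see \cite[Proposition 3.1]{MM})
\begin{equation}\label{tanno}
\nabla_l\nabla_j\nabla_if+2\nabla_lf\,g_{ij}+\nabla_if\,g_{jl}+\nabla_jf\,g_{il}=0.
\end{equation}

Gallot \cite{G} and Tanno \cite{T} proved that a complete Riemannian metric with a nonconstant solution of \eqref{tanno} has constant curvature $1$. Matveev \cite{Ma} showed that on a closed manifold there are no nonconstant solutions if $g$ is negative definite, or indefinite and light-line-complete. Under the latter hypothesis he also treated equations of higher order, with arbitrary constant coefficients. For $k=2$ the completeness hypothesis was removed by Mounoud \cite{Mo} and Matveev and Mounoud \cite{MM}. Their proof splits the cone along the generalized eigenspaces of a parallel endomorphism, and is therefore tied to $k=2$. Our first result covers every $k$.

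\begin{Th}\label{th1}
If \eqref{Ek} has a nonconstant solution for some $k$, then $g$ is positive definite and has constant curvature $1$. For any other $g$, every parallel symmetric tensor of any rank on the cone is a constant multiple of a symmetric power of $\hat g$.
\end{Th}

Fix $o\in\hat M$ and put $V=T_o\hat M$. Let $H\subset O(V)$ be the full holonomy group of the cone, and let $X=\{v\in V:\la v,v\ra=1\}$. Theorem \ref{th1} says that $H$-invariant polynomials are constant on $X$. In the Riemannian case the reason is that $H$ is transitive on $X$. In other signatures $H$ may be discrete, and the natural stronger statement is that its \emph{Zariski closure} is transitive. This is analogous to the theorem of Goldman and Hirsch \cite{GH} on closed affine manifolds with parallel volume.

\begin{Th}\label{th2}
At least one of the following holds.
\begin{itemize}
\item[(a)] The metric $g$ is positive definite and has constant curvature $1$.
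\item[(b)] The identity component of the Zariski closure of $H$ is transitive on each connected component of $X$.
\item[(c)] The cone over a finite cover of $M$ has a parallel totally null distribution of even rank $d$ with $4\le d\le\min(p,q)$.
\end{itemize}
\end{Th}

\begin{Cor}\label{cor}
If $\min(p,q)\le3$, in particular if $g$ is Lorentzian or $n\le7$, then {\rm(a)} or {\rm(b)} holds. The same is true in every signature if $H$ acts completely reducibly.
\end{Cor}

Cones with parallel null distributions were studied in \cite{ACGL,ACL}, where many local examples of ranks $1$ and $2$ can be found. Over closed manifolds such distributions are very restricted. For a foliation of a closed manifold $Y$ with an invariant transverse measure $\mu$, let $\chi_\mu(Y)$ be the average Euler characteristic, that is, the integral of the Euler form of the leaves against $\mu$.

\begin{Th}\label{th3}
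Let $N$ be a parallel totally null distribution of rank $d$ on the cone, with $0<2d<n+1$. Then $d$ is even and $4\le d\le\min(p,q)$. Moreover, $Y=\{x\in M:\partial_r\perp N\}$ is a nonempty closed submanifold, $N$ defines on it a foliation with affine leaves and a smooth invariant transverse measure $\mu$, and
\begin{equation}\label{vol}
\Vol(M)=C_{n,d}\,\chi_\mu(Y)
\end{equation}
with a constant depending only on $n$ and $d$.
\end{Th}

Thus the cone never has a parallel null line field, and it can have a parallel null plane field only if $n=3$. We have not been able to exclude case (c) when $\min(p,q)\ge4$. By \eqref{vol}, an example would disprove the foliated version of Chern's conjecture on the Euler characteristic of affine manifolds. Theorem \ref{th1} does not depend on this question.

\medskip
{\bf Proof of Theorem \ref{th1}.}
We identify $M$ with $\{r=1\}$ and put $\xi=r\partial_r$ and $Q(v)=\la v,v\ra$. Recall that $\hat\nabla\xi=\mathrm{Id}$, that $\hat R(\cdot,\cdot)\xi=0$, and that
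\begin{equation}\label{lap}
\hat\Delta(r^kf)=r^{k-2}\bigl(\Delta f+k(k+n-1)f\bigr).
\end{equation}
An $H$-invariant polynomial $P$ on $V$ extends to a parallel field of polynomials and gives a function $f_P=P(\xi)$ on $M$. If $P$ is homogeneous of degree $k$, then $f_P$ solves \eqref{Ek}. Conversely, if $f$ solves \eqref{Ek}, then $\hat\nabla^k(r^kf)$ is parallel and takes the value $k!f$ on $(\partial_r,\dots,\partial_r)$. So we must show that, unless (a) holds, all $H$-invariant polynomials lie in $\R[Q]$.

For $q=0$ this is classical. A nonflat cone is locally irreducible \cite[Proposition 3.1]{G}, and it is not locally symmetric since $\hat\nabla_\xi\hat R=-2\hat R$. Hence $H$ is transitive on $X$ by the Berger-Simons theorem \cite{Si}. Assume now that $q\ge1$.

Given an orthogonal splitting $V=V_+\oplus V_-$ into a positive and a negative definite subspace, we denote by $V_c$ the Euclidean space $V_+\oplus iV_-\subset V\otimes\C$ and by $S$ its unit sphere. Let $\Omega_0\subset X$ be the set of all parallel transports to $o$ of the vectors $\xi(x)$, $x\in M$.

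\begin{Lemma}\label{mean}
The set $\Omega_0$ is open in $X$, and $\Omega_0=H\cdot C$ for a compact set $C$. For every $H$-invariant polynomial $P$ and every splitting as above, the mean of $f_P$ over $M$ equals the mean $I(P)$ of $P$ over $S$. The functional $I$ on polynomials is $O(V)$-invariant.
\end{Lemma}

{\bf Proof.} Transport $\xi(x')$, for $x'$ near $x$, first radially to $x$ and then along a fixed path to $o$. Since $\hat\nabla\xi=\mathrm{Id}$, this map to $X$ is a local diffeomorphism at $x$. As $M$ is compact, the first assertion follows.

Write $P=\sum Q^jP_{jk}$ with $P_{jk}$ harmonic and homogeneous of degree $k$. Then $I(P)=\sum_jP_{j0}$, which is an $O(V)$-invariant expression. If $P$ is $H$-invariant, so are the $P_{jk}$, by uniqueness. For $k>0$, formula \eqref{lap} shows that $f_{P_{jk}}$ is a multiple of its own Laplacian, so its integral vanishes. \qed

\medskip
We shall use the Kempf-Ness theorem \cite{KN}. Let a complex reductive group act linearly, and fix a Hermitian norm invariant under a maximal compact subgroup. Call a vector \emph{minimal} if it is a critical point of the squared norm on its orbit. Then minimal vectors have closed orbits, and two minimal vectors on which all invariant polynomials agree lie in one orbit of the compact subgroup. The use of minimal vectors for real groups follows Richardson and Slodowy \cite{RS}.

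\begin{Lemma}\label{red}
Let $q\ge1$, and let $G\subset O(V)$ be a reductive real algebraic group containing $H$. Then the algebra $\mathcal A$ of real $G$-invariant polynomials is $\R[Q]$, and $\fg v=v^\perp$ for all $v\in X$.
\end{Lemma}

{\bf Proof.} By Mostow's theorem \cite{Mos} we can choose the splitting so that $\sigma=\mathrm{Id}_{V_+}\oplus(-\mathrm{Id}_{V_-})$ normalizes $G$. Then $G=K\exp\fp$, where $K$ is compact and preserves $V_\pm$, and $\fp$ maps $V_\pm$ to $V_\mp$. The group $G_c=G_\C\cap O(V_c)$, with Lie algebra $\fk+i\fp$, is maximal compact in the complexification $G_\C$. We use the Hermitian norm that extends the Euclidean norm of $V_c$. All vectors of $V_c$ are minimal. A real vector $v=v_++v_-$ is minimal if and only if it is critical on its $G$-orbit, that is,
\begin{equation}\label{min}
\la\fp v_+,v_-\ra=0.
\end{equation}
The closure of each $G$-orbit contains a minimal vector, namely a point of least norm. Let $\pi:V\to\R^s$ be given by homogeneous generators of $\mathcal A$. Put $\Omega=G\cdot\Omega_0$ and $S_+=S\cap V$, the unit sphere of $V_+$.

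\emph{Step 1: $\pi(\Omega)=\pi(S)$.} If $P\in\mathcal A$ is homogeneous and $P\circ\sigma=-P$, then $P$ is purely imaginary on $V_c$. But $I(P^2)\ge0$ by Lemma \ref{mean}, so $P=0$. Thus all elements of $\mathcal A$ are $\sigma$-invariant, hence real on $V_c$, and $\mathcal A$ is also the algebra of real $G_c$-invariant polynomials on $V_c$. The normalized volumes of $M$ and $S$ now push forward to two compactly supported measures on $\R^s$. By Lemma \ref{mean} these have the same moments. So they coincide, and so do their supports $\pi(\Omega)$ and $\pi(S)$.

\emph{Step 2: if $v\in\Omega$ and $u\in\overline{Gv}$ is minimal, then $u\in S_+$, $u\in Gv$ and $\fp u=V_-$.} By Step 1 and the Kempf-Ness theorem, $u\in S\cap V=S_+$. The space $\fg u=\fk u\oplus\fp u$ is nondegenerate, and its orthogonal complement is $E=E_+\oplus E_-$ with $E_\pm\subset V_\pm$. The normal space of $G_cu$ in $V_c$ is $E_+\oplus iE_-$.

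Near $G_cu$, the squared distance to this orbit in $V_c$ is a $C^2$-limit of elements of $\mathcal A$: approximate it by polynomials and average over $G_c$. The space of $2$-jets at $u$ is finite-dimensional, so some $P\in\mathcal A$ has exactly the same $2$-jet at $u$. Therefore
\begin{equation}\label{jet}
P(u+e)=\la e,e\ra+O(\|e\|^3),\qquad e\in E\otimes\C,
\end{equation}
and $P\ge0$ on a neighborhood of $G_cu$ in $V_c$.

The map $G\times E\to V$, $(a,e)\mapsto a(u+e)$, is a submersion at $(1,0)$. Moving $v$ in its orbit, we may thus assume that $v=u+e$ with $e\in E$ as small as we like. Every $v'\in V$ near $v$ lies in $\R_{>0}\Omega$, so $\pi(v')=\pi(w)$ for some $w\in V_c$. This $w$ is near $G_cu$, because $\pi(v)=\pi(u)$ and $\pi|_{V_c}$ is proper and separates $G_c$-orbits. Hence $P(v')=P(w)\ge0=P(v)$, and $e$ is a local minimum of $P(u+\cdot)$ on $E$. By \eqref{jet}, the origin is an isolated critical point of this function. So $e=0$, and then \eqref{jet} forces $E_-=0$, as claimed.

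\emph{Step 3: $\fp u=V_-$ for all $u\in S_+$.} By Step 2, the set $\Omega_+=\Omega\cap S_+$ is nonempty and open in $S_+$, we have $\Omega=G\cdot\Omega_+$, and the action map $G\times\Omega_+\to X$ is a submersion. Since $\Omega=G\cdot C$, it follows that $\Omega=G\cdot C_+$ for a compact set $C_+\subset\Omega_+$.

Suppose that $u$ and $a\exp(B)u$ both lie in $S_+$, where $a\in K$ and $B\in\fp$. The convex function $t\mapsto\|\exp(tB)u\|^2$ is critical at $0$ and has equal values at $0$ and $1$. It is therefore constant, and $Bu=0$. Consequently $\Omega_+=K\cdot C_+$ is compact, so it is a union of components of $S_+$. Since $S_+$ is connected or consists of two opposite points, the claim follows.

\emph{Step 4: conclusion.} A minimal vector $u\in X$ has $u_+\ne0$, so $u_-=0$ by \eqref{min} and Step 3. Hence $\pi(X)=\pi(S_+)$, and every $P\in\mathcal A$ is bounded on $X$. If $v\in X$, $e\perp v$ and $Q(e)=-1$, then $P(v\cosh t+e\sinh t)$ is a bounded Laurent polynomial in $\exp t$, hence constant. Such vectors $e$ span $T_vX$. So $P$ is locally constant on $X$, and a homogeneous $P$ must be a multiple of a power of $Q$.

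Since invariants separate $G_c$-orbits, $G_c$ is transitive on $S$. The $G_\C$-orbit containing $S$ is then open in the connected complex quadric $\{Q=1\}$, and it is closed by the Kempf-Ness theorem. So it is the whole quadric, which gives $\fg v=v^\perp$ on $X$. \qed

\medskip
The Zariski closure of $H$ need not be reductive. To get around this we use the following part of Luna's slice theorem \cite{Lu}. Suppose that a vector $P_0$ in a representation of a complex reductive group has a closed orbit. Then its stabilizer is reductive. If $E$ is a complement to the tangent space of the orbit, invariant under this stabilizer, then the stabilizer of $P_0+e$ is contained in that of $P_0$ for all small $e\in E$.

Suppose that $H$ has an invariant outside $\R[Q]$. Then it fixes a real harmonic homogeneous polynomial $P\ne0$ of degree $k>0$. As $\Omega_0$ is open, $f_P\not\equiv0$, so $I(P^2)>0$ by Lemma \ref{mean}. Equip the space of harmonic polynomials of degree $k$ with the norm induced by any splitting of $V$, and let $P_0$ be a point of least norm in the closure of $O(V)\cdot P$. Then $I(P_0^2)=I(P^2)$, so $P_0\ne0$.

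The vector $P_0$ is minimal, so its complex orbit is closed. We can choose $E$ defined over $\R$, by averaging an invariant projection with its complex conjugate. As in Step 2, the real orbit of $P$ meets $P_0+E$ arbitrarily close to $P_0$. Thus, after moving $P_0$ by an element of $O(V)$, the reductive group $G=\mathrm{Stab}(P_0)$ contains $\mathrm{Stab}(P)\supset H$. By Lemma \ref{red}, $P_0\in\R[Q]$. This is impossible for a nonzero harmonic polynomial of positive degree. \qed

\medskip
{\bf Proof of Theorem \ref{th3}.}
Put $\alpha=(n+1)/2$. We begin with an identity valid for every parallel totally null $N$, including the case $d=\alpha$. It is modelled on Milnor's proof of the hairy ball theorem \cite{Mi2}.

For $Z,Z'\in N$ we have $\la\hat R(Z,Z')a,b\ra=\la\hat R(a,b)Z,Z'\ra=0$. So the leaves of $N$, which are totally geodesic, are affine manifolds. Consider the section $y=\la\xi,\cdot\ra|_N$ of $N^*$. Its derivative $\hat\nabla_ay=\la a,\cdot\ra|_N$ maps $T\hat M$ onto $N^*$ with kernel $N^\perp$. In particular $y$ is parallel along the leaves, and along them $d(r^2)=2y$.

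Choose a Euclidean metric $h$ on $N|_M$ and extend it by parallel transport along the rays. Put
$$\nu=h^{-1}y,\qquad\beta=\hat\nabla(h^{-1})|_N,\qquad A=\hat\nabla\nu|_N\in\operatorname{End}N,\quad\text{so that}\quad AZ=\beta(Z)y.$$
We need two facts about divergences. First, the divergence of a section $Z$ of $N$ equals its divergence along the leaves. If $\hat\nabla_\xi Z=jZ$, then on $M$ it also equals $\Div_gZ^\top+(n+j)\la Z,\xi\ra$, where $Z^\top$ is the part tangent to $M$. Hence
\begin{equation}\label{div}
\hat\nabla_\xi Z=-nZ\quad\Longrightarrow\quad\int_M\Div Z=0.
\end{equation}
Second, for a smooth map $\phi$ between open subsets of $\R^d$ and a vector field $W$ on the target, Piola's identity says that
\begin{equation}\label{piola}
\Div\bigl(\adj(d\phi)\,W\circ\phi\bigr)=\det(d\phi)\,(\Div W)\circ\phi.
\end{equation}

For $t\ge0$ let $\rho_t=r^2+2t|y|^2$. Along the leaves $d\rho_t=2y\circ(1+tA)$, and $1+tA$ is the differential of $x\mapsto x+t\nu(x)$ in affine coordinates. So \eqref{piola} gives
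$$\partial_t\bigl(\rho_t^{-\alpha}\det(1+tA)\bigr)=\Div\bigl(\rho_t^{-\alpha}\adj(1+tA)\nu\bigr).$$
The field on the right has $j=1-2\alpha=-n$. By \eqref{div},
\begin{equation}\label{milnor}
\Vol(M)=\int_M(1+2t|y|^2)^{-\alpha}\det(1+tA)\qquad\text{for all }t\ge0.
\end{equation}

Now let $d<\alpha$. At points of $Y=M\cap\{y=0\}$ we have $\xi\in N^\perp$, so $\hat\nabla y$ maps $TM$ onto $N^*$. Thus $Y$ is a closed submanifold with $TY=N^\perp\cap TM\supset N$. The metric $g$ induces a nondegenerate form on $TY/N$. This form is invariant along the leaves, since $\la\hat\nabla_aZ,b\ra=0$ for sections $Z$ of $N$ and $a,b\in TY$. Let $\mu$ be its volume density, and let $dz$ be the product of $\mu$ and the $h$-volume of the leaves.

Use the components of $y$ in an $h$-orthonormal frame as coordinates transverse to $Y$. Then the volume element of $g$ is $(1+O(|y|))\,dy\,dz$. Let $t\to\infty$ in \eqref{milnor}. Outside a neighborhood of $Y$ the integrand is $O(t^{d-\alpha})$. Near $Y$ substitute $y=u/\sqrt t$. The new integrand is bounded by a multiple of $(1+|u|)^{d-2\alpha}$, which is integrable over $\R^d$. By dominated convergence,
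$$\Vol(M)=\int_Y\int_{\R^d}(1+2|u|^2)^{-\alpha}\det\bigl(Z\mapsto\beta(Z)u\bigr)\,du\,dz.$$
So $Y\ne\emptyset$, and since $N\subset TM$ along $Y$ we get $d\le\min(p,q)$. The determinant is homogeneous of degree $d$ in $u$, so $d$ is even.

In an orthonormal frame $\beta$ is a symmetric matrix of leafwise $1$-forms, and the determinant is the value of $(\beta u)_1\wedge\dots\wedge(\beta u)_d$ on the frame. The moments of degree $d$ of a rotation invariant measure are proportional to the sum, over all pairings of the indices, of products of Kronecker symbols. Hence the inner integral is a universal multiple of $\operatorname{Pf}(\beta\wedge\beta)$. Since $\hat\nabla$ is flat on the leaves, the $h$-metric connection $\hat\nabla-\frac12\beta$ has curvature $-\frac14\beta\wedge\beta$. This proves \eqref{vol}.

The case $d=2$ is excluded by the next lemma, which adapts the argument of Benz\'ecri \cite{Be} and Milnor \cite{Mi1} to foliations.

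\begin{Lemma}\label{two}
Let a closed manifold $Y$ carry a smooth foliation by affine surfaces with a smooth invariant transverse measure $\mu$. Then $\chi_\mu(Y)=0$.
\end{Lemma}

{\bf Proof.} Passing to a double cover, we orient the leaves. Fix a Riemannian metric and a triangulation of $Y$ in general position with respect to the foliation \cite{Th,Ben}. It cuts almost every leaf into polygons with a bounded number of sides. We count vertices, edges and faces by means of $\mu$. The totals $a_0,a_1,a_2$ are finite, and the invariance of $\mu$ allows us to regroup sums over incident cells. The Gauss-Bonnet formula for the faces gives $\chi:=\chi_\mu=a_0-a_1+a_2$. All this applies to any Borel union of leaves. Compact leaves have Euler characteristic zero \cite{Be}, so we discard them.

Fix $k$, and partition the faces in a Borel way into finite clusters, each connected in the dual graph and containing at least $k$ faces. For instance, take the Voronoi cells of a maximal $2k$-separated Borel set of faces, breaking ties by a Borel order. The count of clusters is $b\le a_2/k$. Choose a spanning tree in each cluster, and delete the edges that it crosses. The remaining graph $\Gamma$ is connected in each leaf, because the faces of a cluster glued along the tree form a disc. Its count of edges minus vertices is $a_1-(a_2-b)-a_0=b-\chi$.

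Choose measurably a parallel line field $\ell$ on each face, so that the fields agree across the deleted edges. Let $\Gamma'\subset\Gamma$ consist of the edges across which $\ell$ jumps, together with their endpoints. By flatness, each vertex of $\Gamma'$ has valence $j\ge2$. For distinct lines let $\psi(\ell,\ell')$ be the angle from $\ell$ to $\ell'$, taken in $(0,\pi)$, minus $\pi/2$. This function is antisymmetric. The $j$ angles around a vertex add up to a multiple of $\pi$, so there $|\sum\psi|\le(j-2)\pi/2$.

On each face, the Levi-Civita connection form of the frame defined by $\ell$ is, up to sign, a primitive of the curvature form, and it is uniformly bounded. Across an edge of $\Gamma'$ it jumps by $d\psi$. Applying Stokes' formula to the faces and then to the edges, we get
$$2\pi|\chi|\le\tfrac\pi2\textstyle\sum(j-2)=\pi(a_1'-a_0'),$$
where $a_0',a_1'$ are the counts for $\Gamma'$. In particular the leaves that miss $\Gamma'$ contribute nothing, and we discard them. Assign to each vertex outside $\Gamma'$ the first edge of a shortest path in $\Gamma$ to $\Gamma'$. This is an injection into the edges outside $\Gamma'$, so $a_1'-a_0'\le b-\chi$. Therefore $|\chi|\le b\le a_2/k$ for every $k$. This proves the lemma and Theorem \ref{th3}. \qed

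\medskip
{\bf Proof of Theorem \ref{th2} and Corollary \ref{cor}.}
We first study a parallel totally null distribution $N$ of rank $m=(n+1)/2$. Now $N^\perp=N$, so $y$ has no zeros, and \eqref{milnor} gives in the limit
\begin{equation}\label{half}
\Vol(M)=\int_M(2|y|^2)^{-m}\det A.
\end{equation}
Let $L\subset GL(N_o^*)$ be the identity component of a reductive algebraic group, containing the positive scalars and the holonomy group of $N^*$. Identify $N_o^*$ with $\R^m$ so that $L=K\exp\fp$, where $K$ consists of orthogonal and $\fp$ of symmetric matrices. Let $L_c\subset U(m)$ be the compact connected group with Lie algebra $\fk+i\fp$. For $u\in\R^m$ put $c(u)=m-\dim\fp u$.

\begin{Lemma}\label{test}
{\rm(i)} We have $c(u)=0$ for some $u$.

{\rm(ii)} There is no unit vector $u\in\R^m$ such that $c$ is odd at all points of $L_cu\cap\R^m$.

{\rm(iii)} No nonconstant real polynomial on $\R^m$ spans an $L$-invariant line.
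\end{Lemma}

{\bf Proof.} The bundle $N^*$ has a parallel $L$-structure. We take $h$ from a reduction of this structure to $K$. In a $K$-frame $\beta$ has values in $\fp$, so $\operatorname{rank}A\le m-c(y)$. With \eqref{half} this proves (i).

For (ii) we first show that every continuous $L_c$-invariant function $\varphi$ on the unit sphere $S^{2m-1}\subset\C^m$ satisfies
\begin{equation}\label{weighted}
\int_M\varphi(y/|y|)\,(2|y|^2)^{-m}\det A=\Vol(M)\cdot(\text{mean of }\varphi).
\end{equation}
By density and \eqref{half}, it suffices to take $\varphi(z)=\Phi(\bar z,z)$, where $\Phi(x,y)$ is an $L$-invariant complex polynomial on $N\oplus N^*$ of bidegree $(k,k)$, $k\ge1$, with $\sum\partial_{x_i}\partial_{y_i}\Phi=0$. Put $s=m+k-1$ and $W=\partial_y\bigl(\Phi\cdot y(x)^{-s}\bigr)$. This is an $L$-equivariant map with values in $N\otimes\C$, and $\Div_xW=-sk\,\Phi\cdot y(x)^{-m-k}$. Since $y$ is parallel along the leaves, \eqref{piola} gives
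$$\Div\bigl(\adj(A)\,W(\nu,y)\bigr)=-sk\,\Phi(\nu,y)\,|y|^{-2m-2k}\det A.$$
The field on the left has $j=2k-2s-1=-n$. So \eqref{div} proves \eqref{weighted}.

Suppose that $u$ is as in (ii). Let $l$ be the codimension of $L_cu$ in $S^{2m-1}$, and let $\delta$ be the squared distance to this orbit. Take $\varphi=\kappa(\delta/\varepsilon^2)$, where $\kappa\ge0$ is smooth with compact support and $\kappa(0)=1$. The right side of \eqref{weighted} is at least a positive multiple of $\varepsilon^l$.

At a real point $u'$ the orbit has tangent space $\fk u'\oplus i\fp u'$. So its set of real points, the fixed set of complex conjugation, is a finite union of $K$-orbits. Each such orbit $Ku'$ has codimension $l-c(u')$ in $S^{m-1}$, and $\delta|_{S^{m-1}}$ has positive definite normal Hessian along it. The map $y/|y|$ from the bundle of $L$-frames over $M$ to $S^{m-1}$ is a submersion, because $\hat\nabla y$ is onto and $\hat\nabla_\xi y=y$. By the transversality theorem for sections, we can therefore choose the reduction so that each set $\Sigma=\{y/|y|\in Ku'\}\subset M$ is cut out transversally.

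On $\Sigma$ the corank of $A$ is at least $c(u')$, so $\det A$ vanishes there to order at least $c(u')$. Rescale the coordinates normal to $\Sigma$ by $\varepsilon$. The contribution of $\Sigma$ to the left side of \eqref{weighted} becomes $\varepsilon^l(J+o(1))$. On each normal space, the integrand of $J$ is the product of an even function and a homogeneous polynomial of the odd degree $c(u')$. So $J=0$, and the left side is $o(\varepsilon^l)$. This contradiction proves (ii).

A polynomial as in (iii) is homogeneous, of degree $k>0$ say, and defines a parallel line subbundle of $S^kN$. Let $\Theta$ be a nonvanishing local section of it and $F=\Theta(y)$. Since $\hat\nabla y$ is onto, near any point the components of $y$ in a suitable $L$-frame are part of a coordinate system. So $F\ne0$ almost everywhere, and $\log|F|$ is locally integrable. The curvature annihilates $y$, so $(\hat R\,\Theta)(y)=0$ and the line bundle is flat. We may thus take $\Theta$ parallel; then $F=r^kf$ is defined locally up to a constant factor.

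As $N$ is totally null, $\hat\Delta F=0$ and $\la\hat\nabla F,\hat\nabla F\ra=0$. Hence $\hat\Delta\log(F^2+\varepsilon)=0$, and in the limit $\hat\Delta\log|F|=0$ as a distribution. This means that $\Delta\log|f|=-k(n-1)$. But $\nabla\log|f|$ is a globally defined distributional vector field on $M$, so its divergence has integral zero. This proves (iii). \qed

\medskip
We can now prove Theorem \ref{th2}. The case $q=0$ was recalled in the proof of Theorem \ref{th1}, so let $q\ge1$. Let $G$ be the Zariski closure of $H$. If $G$ is reductive, Lemma \ref{red} gives (b). This covers the second assertion of Corollary \ref{cor}; the first is immediate from the theorem.

Otherwise $\fg$ does not act completely reducibly. It therefore preserves a degenerate subspace $U$, and hence the totally null subspace $U\cap U^\perp\ne0$. Let $N$ be a minimal nonzero $\fg$-invariant totally null subspace. After passing to a finite cover of $M$, which does not change $\fg$, the group $H$ lies in the identity component of $G$, and $N$ defines a parallel distribution. If $2\dim N<n+1$, Theorem \ref{th3} gives (c).

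So let $\dim N=m=(n+1)/2$. The algebra $\fg$ acts irreducibly on $N^*$. It commutes with no complex structure there. Indeed, for $L=GL(m/2,\C)$ the space $\fp$ consists of Hermitian matrices, so $\fp u\perp iu$, contrary to (i). Hence the image of $\fg$ lies in $\R\oplus\fs$, where its semisimple part $\fs$ acts absolutely irreducibly. By (iii), $\fs$ has no nonconstant invariant polynomials on $N^*$.

Suppose that $\fs_\C$ is not simple. If $\fs$ were simple, then $N^*\otimes\C$ would be a tensor product of two factors of equal dimension, and the determinant would be an invariant. So $\fs=\fs_1\oplus\fs_2$, and the two tensor factors are both of real or both of quaternionic type. This gives cases 1 and 2 below.

Suppose that $\fs_\C$ is simple. By the classification in \cite{SK}, the irreducible representations of simple complex Lie algebras without nonconstant invariants are, up to duality, the standard ones of $\mathfrak{sl}$ and $\mathfrak{sp}$, the representation $\Lambda^2\C^{2k+1}$ of $\mathfrak{sl}_{2k+1}$ with $k\ge2$, and the half-spin representation of $\mathfrak{so}_{10}$. The last two are of real type only for $\mathfrak{sl}(2k+1,\R)$, $\mathfrak{so}(5,5)$ and $\mathfrak{so}(9,1)$. This gives cases 3, 4 and 5.

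We exclude the five cases. In each, $L$ is the identity component of the image of the indicated group.
\begin{enumerate}
\item $GL(a,\R)\times GL(b,\R)$ on real $a\times b$ matrices, $2\le a\le b$. Here $\fp u=\{Bu+uB'\}$ with $B,B'$ symmetric. If $u$ has positive singular values $\lambda_1,\dots,\lambda_a$, then diagonalizing $u$ shows that $c(u)$ is the number of pairs $i<j$ with $\lambda_i=\lambda_j$. The group $L_c$ preserves singular values. A matrix with exactly one such pair contradicts (ii).
\item $GL(a,\mathbb H)\times GL(b,\mathbb H)$ on quaternionic $a\times b$ matrices. Modulo $K$, every $u$ is real and diagonal. Then the $(1,1)$ entry of every element of $\fp u$ is real, contrary to (i).
\item $GL(2k+1,\R)$ on skew matrices, with $\fp u=\{Bu+uB\}$, $B$ symmetric. Take $u=\operatorname{diag}(\lambda_1J,\dots,\lambda_{k-1}J,0_3)$, where $J$ is the rotation by $\pi/2$ and the $\lambda_i>0$ are distinct. Then $\fp u$ consists of all skew matrices whose last $3\times3$ block vanishes, so $c(u)=3$. All real points of $L_cu$ have this normal form, contrary to (ii).
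\item $\R_{>0}\cdot Spin(5,5)$ on $\R^{16}$. Let $u$ be a pure spinor. Every real point $u'$ of $L_cu$ is pure, so it is annihilated by the nilradical $\mathfrak n$ of a real Borel subalgebra. The Lie algebra of $L$ is $\fp\oplus\mathfrak n$. So $\fp u'$ is the tangent space of the $11$-dimensional cone of pure spinors, and $c(u')=5$, contrary to (ii).
\item $\R_{>0}\cdot Spin(9,1)$ on $\R^{16}$. Here $\dim\fp=10<16$, contrary to (i).
\end{enumerate}

Thus $\fs$ is $\mathfrak{sl}(N^*)$ or $\mathfrak{sp}(N^*)$. By Levi's theorem it lifts to a subalgebra of $\fg$, which preserves a complement $N'$ to $N$. We make $N'$ totally null by replacing each $v\in N'$ with $v-\frac12\theta v$, where $\theta v\in N$ is defined by $\la\theta v,\cdot\ra=\la v,\cdot\ra$ on $N'$. Then $V=N\oplus N^*$ as an $\fs$-module, and $X=\{(x,y):2y(x)=1\}$. Both $SL(N)$ and $Sp(N)$ are transitive on this set, so (b) holds. \qed

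\medskip
{\bf Remarks on the hypotheses.}
Closedness cannot be replaced by completeness in Theorem \ref{th1}, already for $k=2$; see \cite[Example 3.1]{ACGL}. The Zariski closure is needed in Theorem \ref{th2}: if $-g$ is a hyperbolic metric, then $H$ is a lattice in $O(1,n)$. Finally, the rank $(n+1)/2$ left out of Theorem \ref{th3} does occur. Take $SL(2,\R)=\{\det=1\}$ in the space of $2\times2$ matrices with the quadratic form $\det$, and divide on the left by a cocompact lattice. The matrices annihilating a given nonzero vector form a parallel totally null plane field on the cone.

\end{document}
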